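\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Exterior Bernstein theorem and Dirichlet problem for\\ maximal spacelike graphs of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every maximal spacelike graph over an exterior domain in pseudo-Euclidean space is asymptotic to a spacelike plane, up to a logarithmic term in dimension two, and we expand it to high order at infinity. The dimension and codimension are arbitrary, and no growth condition or uniform gradient bound is assumed. We also solve the exterior Dirichlet problem for all compact acausal data and classify the entire solutions with finitely many singular points.

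\textbf{MSC 2020:} 53C42; 53C50; 35J47; 35B40
\end{abstract}

\section{Introduction}

Let $\R^{n,m}$, with $n\geq2$ and $m\geq1$, be the space of points $X=(x,y)\in\R^n\times\R^m$ with the quadratic form $\<X,X\>=|x|^2-|y|^2$. The graph of a map $u:\Omega\subset\R^n\to\R^m$ is spacelike if the operator norm $\|Du\|$ is less than $1$ at every point. It is maximal if, in addition, its mean curvature vanishes, that is,
\begin{equation}\label{eq}
g^{ij}D_{ij}u=0,\qquad (g_{ij}):=I-Du^TDu>0,\quad (g^{ij}):=(g_{ij})^{-1}.
\end{equation}
By a solution we mean a $C^2$ map satisfying both conditions in \eqref{eq}. Solutions are smooth by Schauder theory. Since $\|Du\|$ may approach $1$, the system is not uniformly elliptic.

If $m=1$, then \eqref{eq} is the maximal hypersurface equation of Minkowski space. Calabi \cite{Cal} for $n\le4$ and Cheng--Yau \cite{CY} for all $n$ proved that entire solutions are affine, and Bartnik--Simon \cite{BS} solved the Dirichlet problem on bounded domains. Entire solutions with isolated singularities were classified by Kobayashi \cite{Ko}, Ecker \cite{E}, Klyachin \cite{Kl} and Fern\'andez--L\'opez--Souam \cite{FLS}; see \cite{BIMM} for more general sources. Hong--Yuan \cite{HY} proved that every solution on an exterior domain is asymptotic to a spacelike plane, with a logarithmic term if $n=2$, and they solved the exterior Dirichlet problem.

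If $m=n$ and the graph is Lagrangian, then in null coordinates it is locally the gradient graph of a convex solution of the Monge--Amp\`ere equation $\det D^2w=\mathrm{const}$. Here the exterior theorem is due to Ferrer--Mart\'{\i}nez--Mil\'an \cite{FMM} for $n=2$ and to Caffarelli--Li \cite{CL} in general. Other choices of coordinates lead to equations introduced by Warren \cite{W}. For these, Liu--Bao \cite{LB}, building on Li--Li--Yuan \cite{LLY}, obtained high order expansions in spherical harmonics under a lower bound on the Hessian.

For general $m$, Ishihara \cite{I} proved that complete maximal submanifolds without boundary are planes, and Jost--Xin \cite{JX} proved the same for entire graphs. The case $(n,m)=(3,19)$ appears in Donaldson's adiabatic limit of coassociative fibrations \cite{D}. The Dirichlet problem with smooth data on smooth bounded domains was solved by Y.~Li \cite{Li}; see also Lambert--Lotay \cite{LL}. The exterior theorems above, however, rely on comparison of scalar solutions or on a potential. To our knowledge, the exterior Bernstein and Dirichlet problems have remained open for $m\geq2$.

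We settle both problems for all $n$ and $m$. We write $f=O_\infty(|x|^s(\ln|x|)^t)$ if $|D^jf|=O(|x|^{s-j}(\ln|x|)^t)$ as $|x|\to\infty$ for every $j\ge0$. Let $\mathcal H_k$ be the space of $\R^m$-valued spherical harmonics of degree $k$ on $\mathbb S^{n-1}$. Put $\Phi_k(r):=r^{2-n-k}$, except that $\Phi_0(r):=\ln r$ when $n=2$.

\begin{theorem}\label{T1}
Let $u$ be a solution of \eqref{eq} in $\R^n\setminus\overline{B_1}$. Then there are an $m\times n$ matrix $A$ with $\|A\|<1$, a vector $b\in\R^m$ and $c_k\in\mathcal H_k$ such that
\begin{equation}\label{exp}
u(x)=Ax+b+\sum_{k=0}^{n-2}c_k(\theta)\Phi_k(r)+O_\infty(|x|^{3-2n}\ln|x|),
\end{equation}
where $r>0$ and $\theta\in\mathbb S^{n-1}$ are defined by $r\theta=(I-A^TA)^{1/2}x$. If $A=0$, the sum can be taken up to $k=2n-3$, with remainder $O_\infty(|x|^{4-3n}\ln|x|)$.
\end{theorem}

\begin{remark}
One can always achieve $A=0$ by an isometry of $\R^{n,m}$. The range $k\le 2n-3$ is then optimal. Indeed, the Lorentzian catenoids
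\begin{equation}\label{cat}
u(x)=y_0+\eta\int_0^{|x|}\frac{dt}{\sqrt{t^{2n-2}+|\eta|^2}},\qquad \eta\in\R^m\setminus\{0\},
\end{equation}
have in their expansion a nonzero multiple of $|x|^{4-3n}$, which is not harmonic.
\end{remark}

The second result shows that the leading terms of \eqref{exp} can be prescribed. A map $\varphi$ is called \emph{acausal} on a set if $|\varphi(x)-\varphi(x')|<|x-x'|$ for all distinct $x,x'$ in that set.

\begin{theorem}\label{T2}
Let $K\subset\R^n$ be a nonempty compact set and let $\varphi:K\to\R^m$ be acausal. Let $\|A\|<1$ and $\beta\in\R^m$. Then there is exactly one continuous map $u:\R^n\to\R^m$ which equals $\varphi$ on $K$, solves \eqref{eq} in $\R^n\setminus K$, and satisfies
\begin{equation}\label{inf}
u(x)=\begin{cases}Ax+\beta+o(1),&n\geq3,\\ Ax+\beta\ln|x|+O(1),&n=2,\end{cases}
\qquad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

No regularity of $K$ is needed. In particular, the choice $K=\partial\Omega$ solves the Dirichlet problem with acausal data on every bounded open set $\Omega$, in any codimension. The two theorems have the following consequences.

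\begin{corollary}\label{C1}
Let $p_1,\dots,p_J\in\R^n$ be distinct, $J\geq1$. Every solution of \eqref{eq} in $\R^n\setminus\{p_1,\dots,p_J\}$ extends continuously to $\R^n$. The map $u\mapsto(u(p_1),\dots,u(p_J),A,\beta)$ is a bijection from the set of these solutions onto the open convex set
\[
\{(y_1,\dots,y_J,A,\beta):\ |y_i-y_j|<|p_i-p_j|\text{ for }i\ne j,\ \|A\|<1\}\subset\R^{m(J+n+1)}.
\]
If $J=1$, the graph is a plane or is congruent to a catenoid \eqref{cat}.
\end{corollary}

\begin{corollary}\label{C2}
Let $n\geq3$, and let $M$ be a connected $n$-manifold with nonempty compact boundary, immersed in $\R^{n,m}$ as a maximal spacelike submanifold. Suppose that $M$ is complete or that the immersion is proper. Then $M$ is the union of a compact set and finitely many exterior graphs of the form \eqref{exp}.
\end{corollary}

\begin{remark}
Let $n\geq3$, $0<\tau<\frac\pi4$ and $a_\pm=\cot\tau\pm\sqrt{\cot^2\tau-1}$. Suppose that the Hessian eigenvalues of $w$ satisfy Warren's equation $\sum_i\ln\frac{\lambda_i+a_-}{\lambda_i+a_+}=\mathrm{const}$ on an exterior domain. The logarithms are defined exactly when the gradient graph is spacelike for Warren's metric, and the graph is then maximal. By Corollary \ref{C2} it is asymptotic to an $n$-plane. This plane projects onto $\R^n$, since otherwise the exterior domain would lie in a strip. This is the strip argument of \cite{LLY,LB}. Hence $D^2w$ has a finite limit, without the lower Hessian bound assumed in \cite{LB}.
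\end{remark}

The proof of Theorem \ref{T1} follows the scheme of Liu--Bao \cite{LB}. One first changes the ambient coordinates to gain uniform ellipticity and finds the limiting plane. One then treats the equation as a Poisson equation with rapidly decaying right-hand side and expands in spherical harmonics. In \cite{LB} the first step uses the Legendre transform and the concavity of a scalar equation. Here we use isometries of $\R^{n,m}$ chosen at each scale. The main new point is Lemma \ref{Lgrowth}, which shows that $|x|^2-|u|^2$ grows superlinearly, although the graph need not be acausal across the hole. For Theorem \ref{T2}, the main tool is the minimum principle of Lemma \ref{Lmin}, which replaces scalar comparison.

Section \ref{S2} collects the local estimates and minimum principles. Theorem \ref{T1} and Corollary \ref{C2} are proved in Section \ref{S3}, and Theorem \ref{T2} and Corollary \ref{C1} in Section \ref{S4}.

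\section{Interior estimates and minimum principles}\label{S2}

Throughout this section $M$ is a maximal spacelike $n$-submanifold of $\R^{n,m}$ with second fundamental form $h$. The symbols $\nabla$ and $\Delta$ refer to the induced metric. Normal spaces are negative definite, and we write $|\xi|^2=-\<\xi,\xi\>$ for normal vectors $\xi$.

\subsection{Interior estimates}

Affine functions restrict to harmonic functions on $M$. For an orthonormal tangent frame $\{e_i\}$, the Gauss equation and the Simons identity give (see \cite{I,JX})
\begin{equation}\label{simons}
\operatorname{Ric}(e_1,e_1)=\sum_j|h_{1j}|^2,\qquad \tfrac12\Delta|h|^2\geq|\nabla h|^2+\tfrac1m|h|^4 .
\end{equation}
Given a vertex $X_0=(x_0,y_0)$, put $Y=X-X_0$ and $z=\<Y,Y\>$. Then
\begin{equation}\label{z}
\nabla z=2Y^\top,\quad z_{ij}=2\delta_{ij}+2\<Y,h_{ij}\>,\quad \Delta z=2n,\quad |\nabla z|^2=4(z+|Y^\perp|^2).
\end{equation}
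On the graph of $u$, the vertex $(p,u(p))$ gives the function
\[
z_p(x):=|x-p|^2-|u(x)-u(p)|^2 .
\]

We measure the slope by $W:=\sum_{i=1}^n|\nabla x_i|^2$. On a graph $W=\sum_ig^{ii}$, so $W$ is bounded exactly when $\|Du\|$ stays away from $1$. If $E_i$ is the $i$-th coordinate vector, then $|\nabla x_i|^2=1+|E_i^\perp|^2$ and $\nabla^2x_i=\<E_i,h\>$. Together with the Bochner formula, this gives
\begin{equation}\label{W}
|\nabla\ln W|\leq2|h|,\qquad \Delta W\geq0 .
\end{equation}
On a graph we also have
\begin{equation}\label{D2}
|D^2u|\leq|h|,
\end{equation}
because $g\le I$, $h(\partial_i,\partial_j)=(0,D_{ij}u)^\perp$ and $|(0,\eta)^\perp|\geq|\eta|$.

The next lemma is the estimate of Cheng--Yau \cite{CY} and Jost--Xin \cite{JX}. We include the proof because the rate of degeneration at $\partial U$ will matter.

\begin{lemma}\label{Lint}
Let $U$ be a relatively compact open subset of the interior of $M$. Suppose that $0\leq z<a$ in $U$ and $z=a$ on $\partial U$. Then, with $C=C(n,m)$,
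\[
|\nabla z|^2(a-z)^{2n}\leq Ca^{2n+1}\ \text{ in }U,\qquad |h|^2\leq C/a\ \text{ in }U\cap\{z\leq a/4\}.
\]
\end{lemma}

\begin{proof}
Let $G=|\nabla z|^2$ and consider a positive maximum of $Q=G(a-z)^{2n}$. At that point choose $e_1=\nabla z/|\nabla z|$. The condition $\nabla Q=0$ gives $z_{1j}=0$ for $j>1$ and
\[
t:=z_{11}=\frac{nG}{a-z}.
\]
By \eqref{z} and $z\geq0$, we have $(t-2)^2\leq4|Y^\perp|^2|h_{11}|^2\leq G|h_{11}|^2$. The Bochner formula and \eqref{simons} therefore yield
\[
\tfrac12\Delta G\geq t^2+\frac{(2n-t)^2}{n-1}+(t-2)^2 .
\]
It follows that
\[
0\geq\frac G2\Delta\ln Q=\frac12\Delta G-2t^2-2nt-\frac{t^2}n\geq\frac{t^2}{n(n-1)}-Ct .
\]
Thus $t\leq C$, so $G\le Ca$ at the maximum point. This proves the first estimate.

In particular $G\leq Ca$ in $U\cap\{z<a/2\}$. Put $\eta=a/2-z$. At a positive maximum of $\eta^2|h|^2$ in this set, \eqref{simons} gives
\[
0\geq\Delta\ln(\eta^2|h|^2)\geq\frac2m|h|^2-\frac{4n}\eta-\frac{6G}{\eta^2}.
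\]
Hence $\eta^2|h|^2\leq Ca$, which proves the second estimate.
\end{proof}

\subsection{Two minimum principles}

From now on $N:=2n+2$. The following lemma plays the role of the anti-peeling theorem of Bartnik--Simon \cite{BS} and of Caffarelli's localization theorem \cite{Caf}.

\begin{lemma}\label{Lmin}
Let $u\in C^0(\overline\Omega)$ solve \eqref{eq} in a bounded open set $\Omega$, and let $z$ have vertex $(x_0,y_0)$. Let $\ell$ be an affine function on $\R^n$ with $\ell(x_0)\leq0$, and suppose that $z>0$ on $\overline\Omega\cap\{\ell\geq0\}$. If $z\geq\varepsilon\ell^N$ on $\partial\Omega\cap\{\ell>0\}$, then the same inequality holds in $\Omega\cap\{\ell>0\}$.
\end{lemma}

\begin{proof}
Otherwise $z\ell^{-N}$ attains a minimum at a point of $\Omega\cap\{\ell>0\}$. There $\nabla z/z=N\nabla\ell/\ell$. With $E=(D\ell,0)$ and $t=Nz/(2\ell)$, this says that $\xi:=Y-tE$ is a normal vector. Put
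\[
k:=\frac{t\<Y,E\>}z=\frac N2\cdot\frac{\ell-\ell(x_0)}{\ell}\geq\frac N2 .
\]
Then $\<Y,\xi\>=(1-k)z$ and $|\xi|^2=(2k-1)z-t^2|D\ell|^2\leq(2k-1)z$. The Cauchy--Schwarz inequality in the normal space gives $|Y^\perp|^2\geq\frac{(k-1)^2}{2k-1}z$. By \eqref{z},
\[
|\nabla z|^2\geq\frac{4k^2}{2k-1}\,z\geq Nz .
\]
Since $\Delta\ell=0$, at the minimum point we obtain
\[
\Delta\ln(z\ell^{-N})=\frac{2n}z-\Big(1-\frac1N\Big)\frac{|\nabla z|^2}{z^2}\leq\frac{2n+1-N}{z}<0,
\]
which is impossible.
\end{proof}

The second principle compares two submanifolds. It is a flat version of the two-point argument used for uniqueness in pseudo-hyperbolic space; see for example \cite{SST}.

\begin{lemma}\label{Ltwo}
Let $M,M'$ be maximal spacelike $n$-submanifolds, and let $\chi\in C^2(M)$ satisfy $\Delta\chi<0$. Put $\Psi(X,X')=\<X-X',X-X'\>$. Then $\Psi(X,X')+\chi(X)$ has no interior local minimum on $M\times M'$.
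\end{lemma}

\begin{proof}
The orthogonal projection $T_XM\to T_{X'}M'$ does not decrease lengths. Its singular value decomposition provides orthonormal bases with $\<e_i,e_i'\>\geq1$. Differentiate $\Psi+\chi$ twice along the pair of geodesics with initial velocities $(e_i,e_i')$ and sum over $i$. Both mean curvatures vanish, so the sum is $2\sum_i\<e_i-e_i',e_i-e_i'\>+\Delta\chi<0$.
\end{proof}

\section{Asymptotic expansions of exterior solutions}\label{S3}

Here $u$ is as in Theorem \ref{T1}, $M$ is its graph over $\{|x|\geq2\}$, and $z=|x|^2-|u|^2$. Constants may depend on $u$. We first control $z$, then find the limit of $Du$, and finally derive the expansion.

\subsection{Growth of the pseudo-distance}

\begin{lemma}\label{Lgrowth}
For all large $|p|$ we have $z(p)\geq c|p|^{1+\frac1{2n+1}}$. Moreover, $\rho:=\sqrt z$ satisfies
\begin{equation}\label{rough}
|h|(p)\leq C/\rho(p),\qquad 1\leq|\nabla\rho|(p)\leq C,
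\end{equation}
and the intrinsic ball of radius $s\leq c\rho(p)$ about $p$ has volume at least $cs^n$.
\end{lemma}

\begin{proof}
Fix $\sigma>0$ with $\|Du\|\leq1-\sigma$ on $\overline{B_3}\setminus B_2$, and let $|p|\geq6$. The set
\[
V:=\{x:\ [p,x]\cap B_2=\emptyset\}
\]
of points visible from $p$ is closed and star-shaped about $p$. Along a ray $x=p+te$ in $V$, with $|e|=1$ and $t>0$, the quantity $t-|u(x)-u(p)|$ is positive and increasing. Hence $z_p\to\infty$ at infinity in $V$, and
\begin{equation}\label{ray}
\partial_tz_p=2t-2(u(x)-u(p))\cdot D_eu\geq2t(1-|D_eu|)>0 .
\end{equation}

Let $\delta>0$ be the minimum of $z_p$ on $V\cap\partial B_2$, attained at $q_0$. Set $U:=\{x\in V:z_p(x)<\delta\}$. If $x\in U$, then $z_p<\delta$ on $[p,x]$ by \eqref{ray}, so this segment misses $\overline{B_2}$. Thus $U$ is open. It is also bounded, and $z_p=\delta$ on $\partial U$ because $V$ is closed. So Lemma \ref{Lint} applies to $z_p$ on $U$.

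Let $q\in[p,q_0]$ satisfy $|q-q_0|=1$. By \eqref{ray}, $\partial_tz_p\geq\sigma|p|$ on $[q,q_0]$. Since $g\leq I$, we get
\[
\delta-z_p(q)\geq\sigma|p|,\qquad |\nabla z_p|(q)\geq\sigma|p| .
\]
The first estimate of Lemma \ref{Lint}, evaluated at $q$, gives
\[
(\sigma|p|)^{2n+2}\leq C\delta^{2n+1}.
\]
On the other hand $|u(p)|\leq|p|+C$, so $\delta=z_p(q_0)=z(p)+O(|p|)$. Therefore $z(p)/\delta\to1$ as $|p|\to\infty$. This proves the growth of $z$. In particular $z\geq-C$ on $M$.

On $U\cap\{z_p\leq\delta/4\}$, Lemma \ref{Lint} gives $|\nabla z_p|\leq C\sqrt\delta$ and $|h|\leq C/\sqrt\delta$. By the first bound, this compact set contains the intrinsic ball of radius $c\sqrt\delta$ about $p$. Use an isometry of $\R^{n,m}$ to move $(p,u(p))$ to the origin and the tangent plane there to $\{y=0\}$. In the new coordinates $W=n$ at the origin, so $W\leq C$ on the ball by \eqref{W}. Projection to $\{y=0\}$ is a local diffeomorphism which does not decrease lengths. Lifting radial segments, we see that the ball contains a graph over $B_{c\sqrt\delta}$. By \eqref{D2}, its metric satisfies $cI\le g\le I$ and $|Dg|\leq C/\sqrt\delta$. This gives the volume bound.

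On this graph the function $z+C\geq0$ satisfies $g^{ij}D_{ij}z=2n$, because the coordinates are harmonic. The Harnack inequality and the interior gradient estimate give $|\nabla z|(p)\leq C\sqrt\delta$. Finally, $|\nabla\rho|\geq1$ follows from \eqref{z}.
\end{proof}

\subsection{Limit of the gradient}

\begin{proposition}\label{Plimit}
There are $\mu>0$ and a matrix $A$ with $\|A\|<1$ such that $Du=A+O(|x|^{-\mu})$ and $D^2u=O(|x|^{-1})$.
\end{proposition}

\begin{proof}
If $\|Du\|$ stays away from $1$, then $\rho\geq c|x|$ for large $|x|$, and the bound on $D^2u$ follows from \eqref{D2} and \eqref{rough}. So it suffices to prove the assertion about $Du$.

\emph{Case $n\geq3$.} Put $\omega=|X^\perp|/\rho$, so that $|\nabla\rho|^2=1+\omega^2$. As in the monotonicity formula of \cite{BS},
\[
\operatorname{div}_M(\rho^{-n}X^\top)=-n\omega^2\rho^{-n}.
\]
Fix a large $s_0$ and integrate over the compact set $\{s_0\leq\rho\leq s\}$. The outward flux through $\{\rho=s\}$ is positive, so
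\[
\int_{\{\rho>s_0\}}\omega^2\rho^{-n}<\infty .
\]
We have $|\nabla^\perp X^\perp|\leq|h||X^\top|$, so \eqref{rough} gives $|\nabla\omega|\leq C/\rho$. If $\omega(p)\geq\varepsilon$ with $\varepsilon$ small, then the intrinsic ball of radius $c\varepsilon\rho(p)$ about $p$ contributes at least $c\varepsilon^{n+2}$ to the integral. Consequently $\omega\to0$ and $|\nabla\rho|\to1$ at infinity. For $0<\alpha<n-2$ and large $\rho$, it follows that
\begin{equation}\label{super}
\Delta\rho^{-\alpha}=\alpha\rho^{-\alpha-2}\big((\alpha+2)|\nabla\rho|^2-n\big)<0 .
\end{equation}

We now improve the decay of $h$ by a refined Kato inequality, in the manner of \cite{BKN}. A symmetric trace-free matrix $S$ satisfies $\sum_jS_{1j}^2\leq\frac{n-1}n|S|^2$. By the Codazzi equation, $\nabla h$ is totally symmetric and trace-free. At a point where $h\ne0$, choose $e_1$ parallel to $\nabla|h|$. Then
\[
|\nabla|h||^2\leq\sum_{j,k}|h_{1jk}|^2\leq\frac{n-1}n|\nabla h|^2 .
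\]
By \eqref{simons}, $|h|\Delta|h|\geq\frac1{n-1}|\nabla|h||^2$. Hence $|h|^\kappa$ is subharmonic where $h\neq0$, for $\kappa=\frac{n-2}{n-1}$. It tends to $0$ at infinity by \eqref{rough}. Take $\alpha=\frac32\kappa<n-2$ in \eqref{super}. The maximum principle gives $|h|^\kappa\le C\rho^{-\alpha}$, that is,
\[
|h|\leq C\rho^{-3/2}.
\]

Each point with $\rho>s_0$ is joined to the compact set $\{\rho=s_0\}$ by an integral curve of $\nabla\rho/|\nabla\rho|^2$. This curve is parametrized by $\rho$ and has speed at most $1$. Integrating \eqref{W} along it shows that $W$ is bounded. Thus $\|Du\|$ stays away from $1$ and $\rho\geq c|x|$. By \eqref{D2}, $|D^2u|\leq C|x|^{-3/2}$. Integration along rays and spheres proves the assertion with $\mu=\frac12$.

\emph{Case $n=2$.} The annulus $(\{|x|>2\},g)$ has an oriented conformal coordinate $\zeta$ ranging over $\{r_0<|\zeta|<1\}$, with $|\zeta|\to r_0$ as $|x|\to\infty$. By \eqref{z} and Lemma \ref{Lgrowth}, $\ln z$ is superharmonic near this end and tends to $+\infty$ there. The minimum principle then forces $r_0=0$.

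The functions $f_\pm=\partial_\zeta(x_1\pm ix_2)$ and $\psi=\partial_\zeta u$ are holomorphic. Orientation, conformality and the spacelike condition give, respectively,
\[
|f_-|<|f_+|,\qquad f_+f_-=\psi\cdot\psi,\qquad |f_+|^2+|f_-|^2>2|\psi|^2,
\]
where the dot is complex bilinear. So $\gamma:=\psi/f_+$ takes values in the Lie ball
\[
\mathcal D=\{\gamma\in\mathbb C^m:\ |\gamma\cdot\gamma|<1,\ 1+|\gamma\cdot\gamma|^2>2|\gamma|^2\}.
\]
Let $s_1\geq s_2\ge0$ be the singular values of the real matrix $(\operatorname{Re}\gamma,\operatorname{Im}\gamma)$. Then $|\gamma|^2=s_1^2+s_2^2$ and $|\gamma\cdot\gamma|=s_1^2-s_2^2$, so $\mathcal D=\{s_1+s_2<1\}$. This is the open unit ball of the trace norm, and hence is bounded and convex. Therefore $\gamma$ extends holomorphically to $\zeta=0$, and $\gamma(0)\in\mathcal D$ by the mean value property.

The tangent plane of $M$ is spanned by the real and imaginary parts of $\big(\frac{1+\gamma\cdot\gamma}2,\frac{1-\gamma\cdot\gamma}{2i},\gamma\big)$. This plane is spacelike for every $\gamma\in\mathcal D$ and depends smoothly on $\gamma$. Hence $Du=A+O(|\zeta|)$ with $\|A\|<1$. In particular $g$ is uniformly equivalent to the Euclidean metric. So the map $(x_1+ix_2)^{-1}\mapsto\zeta$ is quasiconformal, and therefore H\"older continuous at the puncture. This gives $|\zeta|\leq C|x|^{-\mu}$ for some $\mu>0$.
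\end{proof}

\subsection{Expansion in spherical harmonics}

Let $\Delta_0$ be the Euclidean Laplacian. The next lemma is a variant of \cite[Lemmas 3.1--3.3]{LB} which also allows $n=2$ and sublinear growth.

\begin{lemma}\label{Lpoisson}
Let $s<1$ and $s\neq0$. Suppose that $v$ is smooth near infinity, $v=o(|x|)$ and $\Delta_0v=O_\infty(|x|^{s-2})$. Let $L$ be the least nonnegative integer with $2-n-L\leq s$. Then there are $b\in\R^m$ and $c_k\in\mathcal H_k$ such that
\[
v=b+\sum_{0\le k<L}c_k(x/|x|)\Phi_k(|x|)+O_\infty(|x|^s\ln|x|).
\]
\end{lemma}

\begin{proof}
Let $f=\Delta_0v$ outside a large ball and $f=0$ inside it. Let $\Gamma$ be the fundamental solution of $\Delta_0$.

If $s>0$, put $v_1(x)=\int(\Gamma(x-\xi)-\Gamma(\xi))f(\xi)\,d\xi$. On $\{|\xi|>2|x|\}$ the kernel is $O(|x||\xi|^{1-n})$. On the complement we estimate its two terms separately. This gives $v_1=O(|x|^s\ln|x|)$.

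If $s<0$, put $v_1=\Gamma*f$. Let $T_k(x,\xi)$ be the term of degree $k$ in the Taylor series of $\xi\mapsto\Gamma(x-\xi)$ at $0$. For $k<L$ the integral $\int T_kf\,d\xi$ converges and has the form $c_k\Phi_k$. On $\{|\xi|<|x|/2\}$,
\[
\Big|\Gamma(x-\xi)-\sum_{k<L}T_k(x,\xi)\Big|\leq C|\xi|^L|x|^{2-n-L}.
\]
The integral of the right-hand side against $|f|$ over this set is $O(|x|^s\ln|x|)$. On $\{|\xi|\geq|x|/2\}$, each of $\Gamma(x-\xi)$ and $T_k$, $k<L$, contributes $O(|x|^s\ln|x|)$.

In both cases $v-v_1$ is harmonic near infinity and is $o(|x|)$. It is therefore a convergent series of the form $b+\sum_{k\ge0}c_k\Phi_k$. This gives the expansion. The derivatives of the remainder are bounded by scaled interior estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $v=u-Ax$, with $A$ from Proposition \ref{Plimit}. We may assume that $\mu\in(0,1)$ is irrational. On a fixed annulus, the maps $u(Rx)/R$ are bounded in $C^2$ and solve \eqref{eq} with uniform ellipticity. Schauder estimates give $g^{ij}=O_\infty(1)$. Since $g^{ij}D_{ij}v=0$ and $v=O(|x|^{1-\mu})$, they also give
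\begin{equation}\label{boot}
Dv=O_\infty(|x|^{-\mu}).
\end{equation}

Let $(g_\infty^{ij})=(I-A^TA)^{-1}$. In the variable $(I-A^TA)^{1/2}x$ the operator $g^{ij}_\infty D_{ij}$ is the Laplacian, and \eqref{boot} implies
\begin{equation}\label{lin}
g_\infty^{ij}D_{ij}v=(g_\infty^{ij}-g^{ij})D_{ij}v=O_\infty(|x|^{-2\mu-1}).
\end{equation}
By Lemma \ref{Lpoisson} with $s=1-2\mu$, we may replace $\mu$ in \eqref{boot} by $\min\{\frac32\mu,n-1\}$. After finitely many steps $\mu=n-1$. One more application, with $s=3-2n$ and $L=n-1$, proves \eqref{exp}.

If $A=0$, then $g^{ij}-\delta_{ij}$ is quadratic in $Dv$ to leading order. The right-hand side of \eqref{lin} is then $O_\infty(|x|^{2-3n})$, and we take $s=4-3n$ and $L=2n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The projection $\pi:M\to\R^n$ is a local diffeomorphism in the interior. A lift of a path of length $l$ has intrinsic length at most $l$ and Euclidean length at most $\sqrt2\,l$. Under either hypothesis, a lift can therefore be continued until it meets $\partial M$. Choose $R$ with $\pi(\partial M)\subset B_R$. Then $\pi$ is a covering over the simply connected set $\R^n\setminus\overline{B_R}$, so each sheet is a graph.

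Let $\pi(p)\in\overline{B_{R+1}}$. If all rays from $\pi(p)$ lifted from $p$ without meeting $\partial M$, their lifts would form an entire graph which is open and closed in $M$ and misses $\partial M$. This is impossible. So $p$ is joined to $\partial M$ by the lift of a segment of length at most $2R+1$. Hence $\pi^{-1}(\overline{B_{R+1}})$ is compact, and there are finitely many sheets. After a scaling, Theorem \ref{T1} applies to each of them.
\end{proof}

\section{The exterior Dirichlet problem}\label{S4}

We first treat smooth bounded domains and then pass to the limit. The following observation will be used several times. If a continuous map on $\R^n$ is acausal on a closed set $F$ and spacelike outside $F$, then it is acausal on $\R^n$. To see this, split a segment at its first and last points in $F$.

\subsection{Smooth bounded domains}

Existence for smooth data goes back to Y.~Li \cite{Li}. We give a short proof, based on Lemma \ref{Lmin}, of the form that we need. As in \cite{BS,Li}, the vertex of the boundary barrier is placed outside the domain.

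\begin{proposition}\label{Pbdd}
Let $\Omega$ be a bounded open set with smooth boundary. Let $\varphi:\partial\Omega\to\R^m$ be smooth, with $|\varphi(x)-\varphi(x')|\leq(1-\sigma)|x-x'|$ for some $\sigma\in(0,1)$. Then \eqref{eq} has a solution $u\in C^\infty(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $u\in C^2(\overline\Omega)$ be a solution, spacelike up to the boundary, with boundary values $t\varphi$, $0\le t\le1$. We prove estimates that depend only on $\Omega$ and $\varphi$.

\emph{Gradient estimate.} Fix $q\in\partial\Omega$, with inner unit normal $\nu$, and write $X(x)=(x,u(x))$. Choose a unit vector $e$ with $e\cdot\nu>0$ such that $\xi=(e,D_eu(q))$ is orthogonal at $X(q)$ to the boundary of the graph. Put $\varepsilon=\<\xi,\xi\>$. Since $g\geq\sigma I$ on $T_q\partial\Omega$, we have $W(q)\leq(n-1)/\sigma+1/\varepsilon$. We claim that $\varepsilon$ is bounded below.

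We may assume that $\varepsilon\leq\sigma/2$. From $1-\varepsilon\leq|D_eu(q)|\leq1-\sigma+e\cdot\nu$ we get $e\cdot\nu\geq\sigma/2$. Take
\[
X_0=X(q)-s\xi,\qquad \ell(x)=\nu\cdot(x-x_0).
\]
By the choice of $\xi$, we have $|\<\xi,X(x)-X(q)\>|\leq C|x-q|^2$ on $\partial\Omega$. So we can fix a small $s>0$, independent of $\varepsilon$, such that $x_0\notin\overline\Omega$ and
\[
z(x)\geq s^2\varepsilon+\frac\sigma2|x-q|^2,\qquad
\Big(\frac{\ell_+(x)}{\ell(q)}\Big)^N\leq1+C_1|x-q|^2\qquad\text{on }\partial\Omega .
\]
The second inequality uses $\ell(q)\geq s\sigma/2$ and $|\ell(x)-\ell(q)|\leq C|x-q|^2$.

For $x\in\Omega$, let $x'$ be the point of $[x_0,x]\cap\partial\Omega$ nearest to $x$. Then
\[
|u(x)-y_0|\leq|x-x'|+|u(x')-y_0|<|x-x_0| ,
\]
so $z>0$ on $\overline\Omega$. If $C_1s^2\varepsilon\leq\sigma/2$, Lemma \ref{Lmin} gives $z\geq s^2\varepsilon(\ell_+/\ell(q))^N$ in $\overline\Omega$, with equality at $q$. Differentiating at $q$ in the direction $e$ yields $2s\varepsilon\geq Ns\varepsilon$, which is false. This proves the claim. By \eqref{W} and the maximum principle, $W\leq C$ in $\overline\Omega$.

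\emph{H\"older estimate for the gradient.} Each component of $u$ now solves a uniformly elliptic linear equation. Krylov's boundary estimate \cite[Theorem 9.31]{GT} provides $\alpha\in(0,1)$ such that $|u(x)-P_q(x)|\leq C|x-q|^{1+\alpha}$, where $P_q$ is the first order Taylor polynomial of $u$ at $q\in\partial\Omega$.

Let $d=\operatorname{dist}(p,\partial\Omega)=|p-q|$. In $B_d(p)$ we have $z_p\geq c|x-p|^2$, so Lemma \ref{Lint} and \eqref{D2} give $|D^2u(p)|\leq C/d$. Thus the coefficients $g^{ij}$ are uniformly Lipschitz after rescaling $B_{d/2}(p)$ to unit size. The Schauder estimate for $u-P_q$ on that ball gives $|D^2u(p)|\leq Cd^{\alpha-1}$. Hence $\|u\|_{C^{1,\alpha}(\overline\Omega)}\leq C$.

\emph{Existence.} Let $Tv$ be the solution $w$ of the linear problem $g^{ij}(Dv)D_{ij}w=0$, $w|_{\partial\Omega}=\varphi$. The map $T$ is continuous and compact on the closure of
\[
\mathcal O=\{v\in C^{1,\alpha}(\overline\Omega):\ \|v\|_{C^{1,\alpha}}<C_2,\ \sup\|Dv\|<1-1/C_2\}.
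\]
For large $C_2$, the estimates show that $v=tTv$ has no solution on $\partial\mathcal O$ for $0\le t\le1$. By Leray--Schauder degree theory, $T$ has a fixed point. It is smooth up to the boundary by Schauder theory.
\end{proof}

\subsection{Exterior domains}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: normalization.} Choose a linear isometry $(x,y)\mapsto(\tilde x,\tilde y)$ taking $\{y=Ax\}$ to $\{\tilde y=0\}$. Then $\tilde y=Q(y-Ax)$ for an invertible matrix $Q$. On the cone $\{\<X,X\>\geq0\}$, the norms $|x|$ and $|\tilde x|$ are comparable. On an entire acausal graph, the map $x\mapsto\tilde x$ is therefore bi-Lipschitz, and it is onto $\R^n$ by invariance of domain. So the isometry turns our problem into one of the same kind, with $(A,\beta)$ replaced by $(0,Q\beta)$. After translations we may assume that $A=0$ and $0\in K$, and also that $\beta=0$ if $n\geq3$.

\emph{Step 2: approximate solutions.} Extend $\varphi$ to a $1$-Lipschitz map on $\R^n$ by Kirszbraun's theorem. Mollify it at scale $1/k$ and multiply by $1-1/k$ to obtain $\varphi_k$. Let $K_k$ be a compact neighborhood of $K$ with smooth boundary, lying within distance $1/k$ of $K$. Define
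\[
v_k=0\quad\text{if }n\geq3,\qquad v_k=\varphi_k(0)+\beta\operatorname{arsinh}(|x|/|\beta|)\quad\text{if }n=2,
\]
where the last term is omitted if $\beta=0$. Thus $v_k$ is constant or is a catenoid \eqref{cat}.

Prescribe the values $\varphi_k$ on $K_k$ and the constant $v_k|_{\partial B_k}=O(\ln k)$ on $\R^n\setminus B_k$. For large $k$ these data have Lipschitz constant less than $1$. Proposition \ref{Pbdd} extends them to an acausal map $u_k$ on $\R^n$ which solves \eqref{eq} in $\Omega_k=B_k\setminus K_k$. A subsequence converges locally uniformly to a $1$-Lipschitz map $u$ with $u=\varphi$ on $K$.

\emph{Step 3: behavior at infinity.} Let $n\geq3$. By the maximum principle $|u_k|\leq H$, with $H>0$ independent of $k$. Choose $R_0\geq10H$ with $K_k\subset B_{R_0}$, and put $r=|x|$ and $f(r)=H(R_0/r)^{1/2}$. We claim that $|u_k|\leq f$ for $r\geq R_0$.

Otherwise $f(r)-|y|$ has a negative minimum on the graph at a point with $R_0<r<k$. There $\nabla|y|=f'\nabla r$. Put
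\[
T=W-|\nabla r|^2\geq n-1,\qquad S=\sum_{j=1}^m|\nabla y_j|^2-|\nabla|y||^2\geq0 .
\]
Then $\Delta r=T/r$ and $\Delta|y|=S/|y|$. The identity $W-\sum_j|\nabla y_j|^2=n$ gives $(1-f'^2)|\nabla r|^2\leq1+S$. Since $f'=-f/(2r)\in[-\frac1{20},0)$ and $f''=3f/(4r^2)$, we find
\[
\Delta(f-|y|)\leq\frac{4f}{5r^2}(1+S)-\frac{(n-1)f}{2r^2}-\frac SH<0 .
\]
This contradiction proves the claim. Hence $u\to0$ at infinity.

Let $n=2$, and consider $\Psi(p,q)=|p-q|^2-|u_k(p)-v_k(q)|^2$ on $\overline{B_k}\times\overline{B_k}$. Apply Lemma \ref{Ltwo} with $\chi=-\varepsilon|x|^2$ and let $\varepsilon\to0$. The minimum of $\Psi$ is then attained at a pair with $p\in K_k\cup\partial B_k$ or $q\in\{0\}\cup\partial B_k$. If $p\in\partial B_k$ or $q\in\{0\}\cup\partial B_k$, one of the two points lies on both acausal graphs, so $\Psi\geq0$. If $p\in K_k$, then $\Psi\geq-C$, because $v_k$ grows logarithmically. Taking $p=q$ gives $|u_k-v_k|^2\leq C$ in $B_k$. So \eqref{inf} holds in this case too.

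\emph{Step 4: the limit is acausal.} Fix $x_0\in\R^n$, and let $z$ and $z^k$ be the functions $z_{x_0}$ formed with $u$ and $u_k$. Suppose that
\begin{equation}\label{hyp}
z>0\quad\text{on }K\setminus\{x_0\}.
\end{equation}
Given $x_1\neq x_0$, choose an affine function $\ell$ with $\ell(x_0)<0<\ell(x_1)$. By Step 3, $z>0$ on $\partial B_R$ for a large ball $B_R$ containing $K$ and $x_1$. Then $z$ is positive on the compact set $(K\cup\partial B_R)\cap\{\ell\geq0\}$. So there is $\varepsilon>0$ such that, for all large $k$,
\[
z^k\geq\varepsilon\ell_+^N\quad\text{on }K_k\cup\partial B_R .
\]
Since $u_k$ is acausal, $z^k>0$ on $\{\ell\geq0\}$. Lemma \ref{Lmin} extends the inequality to $B_R\setminus K_k$. In the limit we get $z(x_1)>0$.

Condition \eqref{hyp} holds for $x_0\in K$, because $\varphi$ is acausal. By what we have just proved and the symmetry $z_p(q)=z_q(p)$, it then holds for every $x_0$. Hence $u$ is acausal on $\R^n$.

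\emph{Step 5: the limit is a solution.} Let $\overline{B_{3d}(p)}$ be disjoint from $K$. By Step 4 and compactness, there is $a\in(0,d^2)$ such that $z^k_q>a$ on $\partial B_d(q)$ for all $q\in \overline{B_{2d}(p)}$ and all large $k$. Put $s=\sqrt a/2$. Lemma \ref{Lint} and \eqref{D2} give $|D^2u_k(q)|\leq C$, and $|\nabla z_q^k|\leq C$ on $\overline{B_s(q)}$.

For $x\in B_d(p)$ and $|e|=1$, take $q=x+se$ and $\xi=(e,D_eu_k(x))$. Then
\[
s-|u_k(q)-u_k(x)|\leq\big\<\xi,(se,u_k(q)-u_k(x))\big\>\leq\tfrac12|\nabla z^k_q|(x)\sqrt{1-|D_eu_k(x)|^2}.
\]
By Step 4, the left-hand side is bounded below by a positive constant, uniformly in $x$, $e$ and large $k$. So $\|Du_k\|\leq1-c$ in $B_d(p)$. By Schauder estimates the convergence is smooth there, and $u$ solves \eqref{eq} in $\R^n\setminus K$.

\emph{Step 6: uniqueness.} Let $u,u'$ be two solutions, and put $\Psi(p,q)=|p-q|^2-|u(p)-u'(q)|^2$. Both maps are acausal, so $\Psi\geq0$ if $p\in K$ or $q\in K$. If $u\neq u'$, then $\Psi(p_0,p_0)=-2\delta<0$ for some $p_0$. Let $\mathcal E=\{\Psi\leq-\delta\}$.

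By \eqref{inf}, $|u(p)-u'(q)|\leq C+C\ln(1+|p-q|)$. Hence $|p-q|$ and $\Psi$ are bounded on $\mathcal E$. The projection $\mathcal E_1$ of $\mathcal E$ to the first factor is therefore closed, and it is disjoint from $K$.

If $n\geq3$, then $\mathcal E$ is compact, because $u,u'\to0$ at infinity. In this case take $\chi=-|x|^2$. If $n=2$, let $z=z_0$ be formed with $u$. It is positive away from $0\in K$ and tends to infinity, so $z\geq2c$ on $\mathcal E_1$ for some $c>0$. Take $\chi=\ln(z-c)$. By \eqref{z}, $\Delta\chi\leq-4c(z-c)^{-2}$.

In both cases $\Delta\chi<0$ near $\mathcal E_1$, and $\chi$ is bounded below on $\mathcal E_1$ with compact sublevel sets. For small $\varepsilon>0$, the function $\Psi+\varepsilon\chi$ attains its minimum over $\mathcal E$ at a point where $\Psi<-\delta$. This is an interior local minimum, which contradicts Lemma \ref{Ltwo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
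A solution on the complement of a finite set is $1$-Lipschitz, so it extends continuously. The extension is acausal, since $\|Du\|<1$ at all but finitely many points of any segment. By Theorem \ref{T1} it satisfies \eqref{inf} for a unique pair $(A,\beta)$. Theorem \ref{T2} with $K=\{p_1,\dots,p_J\}$ now gives the bijection.

If $J=1$, apply an isometry so that $A=0$, $p_1=0$ and $u(0)=0$. For $\beta=0$, the unique solution is $u=0$. The catenoid \eqref{cat} with $y_0=0$ has $\beta=\eta$ if $n=2$, and $\beta=c(n)|\eta|^{\frac{2-n}{n-1}}\eta$ with $c(n)>0$ if $n\geq3$. Every $\beta\neq0$ arises in this way, so uniqueness identifies $u$ with a catenoid.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, \emph{Invent. Math.} 97 (1989), 313--349.

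\bibitem{BS} R. Bartnik and L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, \emph{Comm. Math. Phys.} 87 (1982), 131--152.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model, arXiv:2112.11283.

\bibitem{Caf} L. Caffarelli, A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity, \emph{Ann. of Math.} 131 (1990), 129--134.

\bibitem{CL} L. Caffarelli and Y.Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, \emph{Comm. Pure Appl. Math.} 56 (2003), 549--583.

\bibitem{Cal} E. Calabi, Examples of Bernstein problems for some nonlinear equations, \emph{Proc. Sympos. Pure Math.} 15 (1970), 223--230.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces, \emph{Ann. of Math.} 104 (1976), 407--419.

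\bibitem{D} S. Donaldson, Adiabatic limits of co-associative Kovalev--Lefschetz fibrations, in \emph{Algebra, Geometry, and Physics in the 21st Century}, Progr. Math. 324, Birkh\"auser, 2017, 1--29.

\bibitem{E} K. Ecker, Area maximizing hypersurfaces in Minkowski space having an isolated singularity, \emph{Manuscripta Math.} 56 (1986), 375--397.

\bibitem{FLS} I. Fern\'andez, F.J. L\'opez and R. Souam, The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz--Minkowski space, \emph{Math. Ann.} 332 (2005), 605--643.

\bibitem{FMM} L. Ferrer, A. Mart\'{\i}nez and F. Mil\'an, An extension of a theorem by K. J\"orgens and a maximum principle at infinity for parabolic affine spheres, \emph{Math. Z.} 230 (1999), 471--486.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

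\bibitem{HY} G. Hong and Y. Yuan, Maximal hypersurfaces over exterior domains, \emph{Comm. Pure Appl. Math.} 74 (2021), 589--614.

\bibitem{I} T. Ishihara, Maximal spacelike submanifolds of a pseudoriemannian space of constant curvature, \emph{Michigan Math. J.} 35 (1988), 345--352.

\bibitem{JX} J. Jost and Y.L. Xin, Some aspects of the global geometry of entire space-like submanifolds, \emph{Results Math.} 40 (2001), 233--245.

\bibitem{Kl} A.A. Klyachin, Description of the set of singular entire solutions of the maximal surface equation, \emph{Sb. Math.} 194 (2003), 1035--1054.

\bibitem{Ko} O. Kobayashi, Maximal surfaces with conelike singularities, \emph{J. Math. Soc. Japan} 36 (1984), 609--617.

\bibitem{LL} B. Lambert and J.D. Lotay, Spacelike mean curvature flow, \emph{J. Geom. Anal.} 31 (2021), 1291--1359.

\bibitem{LLY} D. Li, Z. Li and Y. Yuan, A Bernstein problem for special Lagrangian equations in exterior domains, \emph{Adv. Math.} 361 (2020), 106927.

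\bibitem{Li} Y. Li, Dirichlet problem for maximal graphs of higher codimension, \emph{Int. Math. Res. Not.} (2022).

\bibitem{LB} Z. Liu and J. Bao, Asymptotic expansion at infinity of solutions of special Lagrangian equations, arXiv:2012.13509.

\bibitem{SST} A. Seppi, G. Smith and J. Toulisse, On complete maximal submanifolds in pseudo-hyperbolic space, preprint, 2023.

\bibitem{W} M. Warren, Calibrations associated to Monge--Amp\`ere equations, \emph{Trans. Amer. Math. Soc.} 362 (2010), 3947--3962.

\end{thebibliography}

\end{document}
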